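\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[Compact $\kappa$-solutions of K\"ahler-Ricci flow]{A short proof of the classification of compact $\kappa$-solutions of K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng and Zhu that compact $\kappa$-solutions of K\"ahler-Ricci flow are quotients of compact Hermitian symmetric spaces. The Type I bound follows directly from the Harnack inequality and the fact that the volume is a polynomial in time. We need neither the rigidity of steady solitons nor a convergence theorem for the flow.
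\end{abstract}

\maketitle

\section{Introduction}

Perelman introduced $\kappa$-solutions as models for singularities of Ricci flow \cite{Pe}. In the K\"ahler setting they are the non-flat, noncollapsed ancient solutions with bounded nonnegative bisectional curvature. Deng and Zhu classified the compact ones \cite{DZ}. The noncompact ones were classified by Cho and Y. Li in complex dimension two \cite{CL}, and by Y. Li in every dimension \cite{Li1}. X. Li and Ni treated compact Type I solutions under a weaker curvature condition \cite{LN}. The purpose of this note is to give a simpler proof of the theorem of Deng and Zhu.

\begin{theo}\label{main}
Let $(M,g(t))$, $t\le0$, be a $\kappa$-solution of K\"ahler-Ricci flow on a compact complex manifold. Then its universal cover is holomorphically isometric, by a map independent of $t$, to
\[
(P_1,(T_1-t)h_1)\times\cdots\times(P_l,(T_l-t)h_l),
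\]
where $T_j>0$ and each $(P_j,h_j)$ is an irreducible compact Hermitian symmetric space with $\Ric(h_j)=h_j$.
\end{theo}

As in \cite{DZ}, the underlying complex manifold is identified by Mok's solution of the generalized Frankel conjecture \cite{M}. We need only the following part of it.

\begin{theo}[Mok]\label{mok}
The universal cover of a compact K\"ahler manifold with nonnegative bisectional curvature is holomorphically isometric to a K\"ahler product $\mathbb C^k\times P_1\times\cdots\times P_l$, where $\mathbb C^k$ is flat and each $P_j$ is biholomorphic to an irreducible compact Hermitian symmetric space. In particular, $b_2(P_j)=1$ and $c_1(P_j)>0$.
\end{theo}

It remains to determine the metrics. The proof in \cite{DZ} has two steps. The first shows that the solution is of Type I. If it were not, a blow-up and a theorem of Cao \cite{Ca2} would produce a non-flat, noncollapsed steady K\"ahler-Ricci soliton with nonnegative bisectional curvature, which is excluded by the main theorem of \cite{DZs}. The later papers \cite{CL,Li1} rely on the same theorem. The second step follows Ni \cite{Ni2}. It compares Perelman's entropy on Naber's backward limit \cite{Na} with its value on the forward limit, which is supplied by the convergence theorem of Chen and Tian \cite{CT}.

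We replace the first step by a direct estimate (Lemma \ref{typeI}). Since the K\"ahler class is affine in $t$, the metrics $|t|^{-1}g(t)$ have bounded volume as $t\to-\infty$. By the Harnack inequality and noncollapsing, each has a unit ball of definite volume. As $\Ric\ge0$, this bounds the diameter, and then the Harnack inequality bounds the curvature everywhere. To our knowledge, this route to the Type I bound is new, although its ingredients are classical. The use of the Harnack inequality to control a blow-down goes back to \cite[\S11.2]{Pe} (see \cite{Ni1} for the K\"ahler case), and the diameter bound is the usual proof of the linear volume growth theorem of Calabi and Yau \cite{Y}.

In the second step (Proposition \ref{rigid}) we keep Ni's idea of showing that a monotone quantity is constant; see also \cite{Li2} for flows with Fubini-Study backward limit. Our quantity is the weighted mean of the Ricci potential, whose monotonicity is known from \cite{Pa,PSSW} (see also \cite{Z,He}). It is nondecreasing and nonpositive, and we show that it tends to zero as $t\to-\infty$. So no forward limit is needed, and neither Perelman's entropy nor his reduced distance appears.

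\section{Proof of Theorem \ref{main}}

All manifolds are connected, and $n=\dim_{\mathbb C}M$. We write $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ for the K\"ahler form and $\rho\in2\pi c_1$ for the Ricci form. We set $R=g^{j\bar k}R_{j\bar k}$, $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and $|\partial f|^2=g^{j\bar k}f_jf_{\bar k}$. The flow is $\partial_t\omega=-\rho$.

\begin{defi}
A compact $\kappa$-solution is a non-flat K\"ahler-Ricci flow $(M,g(t))$, $t\in(-\infty,0]$, with $M$ compact, which has nonnegative bisectional curvature and is $\kappa$-noncollapsed for some $\kappa>0$. The last condition means that, at every time and for every $r>0$, each ball of radius $r$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^{2n}$.
\end{defi}

When the bisectional curvature is nonnegative, the holomorphic sectional curvatures lie in $[0,R]$, and they determine $\Rm$ by polarization. Thus
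\begin{equation}\label{curv}
0\le\rho\le R\,\omega,\qquad |\Rm|\le C(n)R.
\end{equation}
We use the trace Harnack inequality of Cao \cite{Ca1} (see also \cite[\S3]{Ca3}).

\begin{theo}[Cao]\label{harnack}
A K\"ahler-Ricci flow with nonnegative bisectional curvature on a compact manifold, defined on $[t_0,0]$, satisfies
\[
\partial_tR+V(R)+\overline V(R)+R_{j\bar k}V^j\overline{V^k}+\frac{R}{t-t_0}\ge0
\]
for all $t>t_0$ and all vectors $V$ of type $(1,0)$.
\end{theo}

On an ancient solution we let $t_0\to-\infty$ and drop the last term.

\begin{lem}\label{typeI}
Let $(M,g(t))$ be a compact $\kappa$-solution. Then $\int_Mc_1(M)^n>0$, and there is a constant $C$ such that
\[
|\Rm|(\cdot,t)\le\frac{C}{|t|},\qquad \diam(M,g(t))\le C\sqrt{|t|}\qquad\text{for all } t\le-1.
\]
\end{lem}

\begin{proof}
Fix $\tau\ge1$ and put $\hat g=\tau^{-1}g(-\tau)$. In this proof, distances $d$, balls $B$ and volumes refer to $\hat g$. The flow equation gives $[\omega(t)]=[\omega(0)]+|t|[\rho]$, so
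\begin{equation}\label{vol}
\Vol(M)=\frac1{n!}\int_M\big(\tau^{-1}\omega(0)+\rho(0)\big)^n\le A,
\end{equation}
with $A$ independent of $\tau$. The same identity of classes gives
\[
|t|\int_MR\,\omega(t)^n=n\int_M\big(\omega(t)-\omega(0)\big)\wedge\omega(t)^{n-1}\le n\int_M\omega(t)^n.
\]
Hence there is a point $p$ with $R(p,-\tau/2)\le2n/\tau$.

Given $x\in M$, let $\gamma:[-\tau,-\tau/2]\to M$ be a minimizing $\hat g$-geodesic from $x$ to $p$ of constant speed. Since $g(t)$ is nonincreasing, $|\gamma'|^2_{g(t)}\le4d(x,p)^2/\tau$. Theorem \ref{harnack} with $V+\overline V=\gamma'$, together with \eqref{curv}, yields
\[
\frac{d}{dt}R(\gamma(t),t)\ge-\frac12|\gamma'|^2_{g(t)}R\ge-\frac{2d(x,p)^2}{\tau}R.
\]
Integrating over $[-\tau,-\tau/2]$, we obtain
\begin{equation}\label{growth}
R_{\hat g}(x)=\tau R(x,-\tau)\le2n\,e^{d(x,p)^2}\qquad\text{for all }x\in M.
\end{equation}
By \eqref{curv} and \eqref{growth}, there is $r=r(n)\in(0,1]$ with $|\Rm_{\hat g}|\le r^{-2}$ on $B(p,1)$. Noncollapsing is invariant under scaling, so
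\begin{equation}\label{ball}
\Vol B(p,1)\ge v:=\kappa r^{2n}.
\end{equation}

Now let $q$ be any point with $D=d(p,q)>1$. The balls $B(p,1)$ and $B(q,D-1)$ are disjoint and lie in $B(q,D+1)$. As $\Ric\ge0$, the Bishop-Gromov inequality gives
\[
v\le\Vol B(q,D+1)-\Vol B(q,D-1)
\le\Big(1-\Big(\frac{D-1}{D+1}\Big)^{2n}\Big)A\le\frac{4nA}{D+1}.
\]
So the diameter of $\hat g$ is bounded independently of $\tau$. By \eqref{growth} and \eqref{curv}, so is its curvature. Finally, letting $\tau\to\infty$ in \eqref{vol} and using \eqref{ball}, we get $\int_M\rho(0)^n\ge n!\,v>0$.
\end{proof}

Next, let $(P,\omega)$ be a compact K\"ahler manifold of dimension $m$ with $\omega\in2\pi c_1(P)$. Its Ricci potential $u$ and a probability measure $\mu$ are defined by
\begin{equation}\label{potential}
\rho+\ddb u=\omega,\qquad d\mu=\frac{e^{-u}\omega^m}{\int_P\omega^m},\qquad\int_Pd\mu=1.
\end{equation}
Jensen's inequality gives
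\begin{equation}\label{jensen}
a:=\int_Pu\,d\mu\le\log\int_Pe^u\,d\mu=0,
\end{equation}
with equality only if $u$ is constant, that is, only if $\rho=\omega$. We recall two classical facts, from \cite{F2} and \cite{F1} respectively.

\begin{theo}[Futaki]\label{futaki}
In this setting, the following hold.
\begin{enumerate}
\item[(i)] If $f$ is a smooth real function with $\int_Pf\,d\mu=0$, then $\int_Pf^2d\mu\le\int_P|\partial f|^2d\mu$. In the case of equality, the vector field $\nabla^{1,0}f=g^{j\bar k}f_{\bar k}\partial_j$ is holomorphic.
\item[(ii)] If $P$ admits a K\"ahler-Einstein metric, then $\int_PX(u)\,\omega^m=0$ for every holomorphic vector field $X$.
\end{enumerate}
\end{theo}

The following consequence is well known (compare \cite[Theorem 3]{Ni1}).

\begin{lem}\label{soliton}
Suppose in addition that $(P,\omega)$ is simply connected and has nonnegative bisectional curvature. If $\nabla^{1,0}u$ is holomorphic, then $u=0$.
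\end{lem}

\begin{proof}
By Theorem \ref{mok}, $P$ is biholomorphic to a product of irreducible compact Hermitian symmetric spaces, so it admits a K\"ahler-Einstein metric. Theorem \ref{futaki}(ii) with $X=\nabla^{1,0}u$ gives $\int_P|\partial u|^2\omega^m=0$. Thus $u$ is constant, and it vanishes by \eqref{potential}.
\end{proof}

\begin{prop}\label{rigid}
Let $(P,J)$ be a compact simply connected complex manifold, and let $\omega_s\in2\pi c_1(P)$, $s\in(-\infty,s_0]$, be K\"ahler metrics solving $\partial_s\omega=\omega-\rho$. Suppose that they have nonnegative bisectional curvature, and uniformly bounded curvature and diameter. Then $\omega_s$ is K\"ahler-Einstein and independent of $s$.
\end{prop}

\begin{proof}
We first recall why $a(s)$ is monotone. From $\partial_s\omega=\ddb u$ we get $\partial_s\omega^m=(\Delta u)\,\omega^m$ and $\partial_s\rho=-\ddb\Delta u$. Differentiating \eqref{potential}, we find a constant $c(s)$ such that
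\[
\partial_su=\Delta u+u-c,\qquad \partial_s\,d\mu=(c-u)\,d\mu.
\]
Since $\mu$ has mass one, $c=a$. Integration by parts gives $\int_P\Delta u\,d\mu=\int_P|\partial u|^2d\mu$. Therefore, by Theorem \ref{futaki}(i),
\begin{equation}\label{mono}
a'(s)=\int_P\big(|\partial u|^2-(u-a)^2\big)\,d\mu\ge0.
\end{equation}

The metrics $g_s$ have fixed volume and bounded curvature and diameter, so their injectivity radii are bounded below by Cheeger's lemma. By Shi's estimates \cite{S}, every covariant derivative of the curvature is uniformly bounded. Hence the Cheeger-Gromov compactness theorem (see \cite{Ha}) applies: any sequence $s_i\to-\infty$ has a subsequence for which $\phi_i^*g_{s_i}$ converges smoothly to a metric $g_\infty$, where the $\phi_i$ are diffeomorphisms of $P$. The tensors $\phi_i^*J$ are orthogonal and parallel for $\phi_i^*g_{s_i}$, so they subconverge smoothly to some $J_\infty$. The limit $(P,J_\infty,g_\infty)$ is K\"ahler and has nonnegative bisectional curvature. By elliptic estimates for the equation $\Delta u=m-R$ and the normalization in \eqref{potential}, the functions $\phi_i^*u_{s_i}$ converge smoothly to a function $u_\infty$, which satisfies \eqref{potential} on the limit.

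In particular, every sequence $s_i\to-\infty$ has a subsequence along which $a$ has a finite limit. So the monotone function $a$ is bounded, and we can choose $s_i\to-\infty$ with $a'(s_i)\to0$. On a limit of this sequence the integral in \eqref{mono} vanishes. By Theorem \ref{futaki}(i), $\nabla^{1,0}u_\infty$ is $J_\infty$-holomorphic, and Lemma \ref{soliton} gives $u_\infty=0$. Thus $a(s_i)\to0$.

Since $a$ is nondecreasing and nonpositive, it vanishes identically. The equality case of \eqref{jensen} gives $\rho=\omega$ for all $s$, and then $\partial_s\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{mok} to $(M,g(t_0))$ for some $t_0<0$. If $k>0$, then $\rho(t_0)^n\equiv0$, which contradicts $\int_Mc_1(M)^n>0$. So the universal cover $\widetilde M=P_1\times\cdots\times P_l$ is compact. The covering maps each ball onto a ball of the same radius, so the lifted flow $\tilde g(t)$ is again a compact $\kappa$-solution.

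By uniqueness of Ricci flow on compact manifolds, $\tilde g(t)$ is a product of K\"ahler-Ricci flows on the $P_j$ for $t\in[t_0,0]$. Every K\"ahler metric on $P_j$ is irreducible, because its de Rham factors are compact K\"ahler manifolds and $b_2(P_j)=1$. Our splitting is therefore the de Rham decomposition of $\tilde g(0)$. This is unique up to order, so the splitting does not depend on $t_0$ and holds for all $t\le0$.

Let $(P,\omega(t))$ be one of the factors. Since $b_2(P)=1$ and $c_1(P)>0$, we have $[\omega(t)]=2\pi(T-t)c_1(P)$ for some $T>0$. Put
\[
s=-\log(T-t),\qquad\omega_s=\frac{\omega(t)}{T-t}\in2\pi c_1(P).
\]
These metrics solve $\partial_s\omega_s=\omega_s-\rho(\omega_s)$ and have nonnegative bisectional curvature. The curvature and diameter of a factor are at most those of the product, so Lemma \ref{typeI}, applied to $\widetilde M$, bounds them uniformly for $\omega_s$. By Proposition \ref{rigid}, the flow on $P$ is $(T-t)h$ for a fixed K\"ahler metric $h$ with $\Ric(h)=h$.

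By the theorem of Bando and Mabuchi \cite{BM}, any two K\"ahler-Einstein metrics in $2\pi c_1(P)$ differ by an automorphism of $P$. The suitably scaled symmetric metric is one of them. Hence $(P,h)$ is an irreducible compact Hermitian symmetric space.
\end{proof}

\end{document}
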